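\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\newcommand{\bb}[1]{\mathbb{#1}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}

\title{Nondeterministic automaticity of almost all unary languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine how many states a nondeterministic automaton
needs in order to recognize a typical unary language $L$ on all inputs
of length at most $n$. Writing $N_L(n)$ for this number, we prove that
\[ N_L(n) = n - \Theta(\log n) \]
for almost all $L$. This improves a lower bound of order $n/\log n$ due
to Pomerance, Robson and Shallit. We also show that $n - N_L(n)$ has
Gaussian fluctuations around $2\log_2 n$, and that unary automata with
$q$ states accept more than $2.17^q$ languages when $q$ is large.
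\end{abstract}

\section{Introduction}

A \emph{unary language} is a set of words over a one-letter alphabet,
which we identify with a subset $L$ of $\bb{N} = \{0,1,2,\ldots\}$. A
\emph{unary nondeterministic finite automaton}, or simply an
\emph{automaton}, is a finite directed graph (loops allowed) with one
initial vertex and a set of final vertices. Its vertices are called
\emph{states}, and it \emph{accepts} $t \in \bb{N}$ if some walk of
length $t$ leads from the initial state to a final state. The
\emph{nondeterministic automaticity} $N_L(n)$ is the least number of
states of an automaton that accepts, among the integers
$0,1,\ldots,n$, exactly those belonging to $L$. The \emph{deterministic
automaticity} $A_L(n)$ is defined in the same way, except that every
state must have exactly one outgoing edge.

These measures of complexity were studied by Shallit and Breitbart
\cite{SB}, and the unary case was taken up by Pomerance, Robson and
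Shallit \cite{PRS}. Let $L$ contain each integer independently with
probability $\frac12$, and say that a property holds for \emph{almost
all} $L$ if it has probability $1$. It is shown in \cite{PRS} that for
almost all $L$ and all large $n$,
\[ A_L(n) > n - 2\log_2 n - 2\log_2\log_2 n
\qquad \text{and} \qquad N_L(n) > \frac{cn}{\log n}, \]
where $c > 0$ is a constant. A directed path shows that $N_L(n) \le
n+1$. The second estimate therefore leaves open whether nondeterminism
can shrink the automaton of a typical language by a constant factor, or
even by a factor of order $\log n$.

\begin{prob} \label{problem}
Determine the asymptotic behavior of $N_L(n)$ for almost all unary
languages $L$.
\end{prob}

The lower bound on $N_L(n)$ in \cite{PRS} comes from counting. If
$G(q)$ denotes the number of languages accepted by automata with at
most $q$ states, then $G(q) \le (O(q/\log q))^q$, and this is compared
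with the number of subsets of $\{0,\ldots,n\}$. In the other direction,
Domaratzki, Kisman and Shallit \cite{DKS} gave a lower bound on $G(q)$
of the form $2^{q+o(q)}$. To our knowledge, these are the best
published estimates.

In this paper we solve Problem \ref{problem}. We prove that $N_L(n) = n
- \Theta(\log n)$ for almost all $L$, and we find the limiting
distribution of the second term. We also show that $G(q) > 2.17^q$ for
large $q$. Thus even the exact value of $G(q)$, compared with
$2^{n+1}$, would not give a lower bound as large as $0.9n$.

Our approach does not count automata. We start from a decomposition
used in \cite{PRS}, in which disjoint cycles of an automaton give
arithmetic progressions in its language. We then show that progressions
of this kind can account for a random set only if a single cycle
produces nearly all of them. What remains is a question about how the
last few letters of a random word compare with its earlier factors.

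Section 2 translates between automata and binary words. Section 3
derives the main result from a technical lemma, which is proved in
Sections 4 and 5. Section 6 gives the lower bound on $G(q)$, and
Section 7 discusses some remaining questions.

\section{Closed words}

Given $L$ and $n$, let $w = w_0w_1\cdots w_n$ be the binary word with
$w_t = 1$ exactly when $t \in L$. We define the \emph{saving} to be
\[ s_n = n + 1 - N_L(n), \]
so that $0 \le s_n \le n$. This section gives one necessary condition
and one sufficient condition for the saving to be large. All intervals
below are intervals of integers.

\subsection{From automata to words}

For a finite set $C$ of positive integers, let $\sigma(C)$ be the sum
of its elements. We use the convention $\max\emptyset = 0$. Let $x =
x_0\cdots x_{\ell-1}$ be a binary word and let $c$ be a positive
integer. A position $t \in [0,\ell)$ is \emph{$c$-open} if
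\[ x_{t+jc} = 1 \quad \text{for all $j \ge 1$ with $t + jc < \ell$}. \]
Note that this depends only on the letters to the right of $t$. The
word $x$ is \emph{$C$-closed} if every position $t$ with $x_t = 1$ is
$c$-open for some $c \in C$.

A \emph{witness} for $w$ is a pair $(\ell, C)$ such that $\sigma(C) \le
\ell \le n+1$ and the suffix of $w$ of length $\ell$ is $C$-closed. We
call $\ell$ the \emph{length} of the witness and $\ell - \max C$ its
\emph{excess}. The following lemma is a weak form of the decomposition
of Pomerance, Robson and Shallit \cite{PRS}, and it is also related to
Chrobak's normal form \cite{Chrobak}. We include the short proof.

\begin{lem} \label{witness}
The word $w$ has a witness with excess at least $s_n$.
\end{lem}
\begin{proof}
Take an automaton with $q = N_L(n)$ states that agrees with $L$ on
$[0,n]$, and choose a maximal family of vertex-disjoint directed cycles
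in it. Let $C$ be the set of their lengths, let $p$ be the number of
states on none of them, and put $\ell = n+1-p$. Then
\[ \max C \le \sigma(C) \le q - p = \ell - s_n. \]
It remains to check that $w_p\cdots w_n$ is $C$-closed.

Suppose that $p \le t \le n$ and $w_t = 1$, and consider an accepting
walk of length $t$. If this walk avoided all of the chosen cycles, then
it would repeat a state, since $t+1 > p$. It would then contain a cycle
disjoint from the chosen ones, contradicting maximality. So the walk
meets a chosen cycle, say of length $c$. By inserting $j$ laps around
that cycle, we see that $t+jc$ is accepted for every $j \ge 1$. Hence
$w_{t+jc} = 1$ whenever $t + jc \le n$.
\end{proof}

\subsection{From words to automata}

A deterministic automaton saves states when a suffix of $w$ has
occurred earlier. For a nondeterministic automaton, it is enough that
the suffix be the letterwise maximum of several earlier factors.

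\begin{lem} \label{construction}
Let $1 \le r \le n$ and $q = n+1-r$. Suppose that a set $S \subseteq
[0,q-r]$ satisfies
\[ w_{q+i} = \max\{ w_{a+i} \mid a \in S \} \quad
\text{for all $0 \le i < r$}. \]
Then $s_n \ge r$.
\end{lem}
\begin{proof}
Take the directed path $0 \to 1 \to \cdots \to q-1$, and add an edge
from $q-1$ to each $a \in S$. Let $0$ be the initial state, and let $t$
be final when $w_t = 1$. For $t < q$, the only walk of length $t$ from
$0$ ends at $t$. For $0 \le i < r$, the walks of length $q+i$ from $0$
end exactly at the states $a+i$ with $a \in S$, because $a + i \le
q-1$. This automaton has $q$ states and agrees with $L$ on $[0,n]$.
\end{proof}

\section{The main result}

From now on $L$ is random, so that the letters of $w$ are independent
fair bits.

\begin{thm} \label{main result}
The following statements hold.
\begin{enumerate}
\item There is an absolute constant $K$ such that, for almost all $L$
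and all sufficiently large $n$,
\[ n - K\log_2 n \le N_L(n) \le n - \log_2 n + 4\log_2\log_2 n. \]
\item As $n \to \infty$, the random variable
\[ \frac{n - N_L(n) - 2\log_2 n}{\sqrt{2\log_2 n}} \]
converges in distribution to a standard normal variable.
\item The expected value of $N_L(n)$ is $n - 2\log_2 n + O(\log\log
n)$.
\end{enumerate}
\end{thm}

\noindent We deduce the theorem from the following estimate, whose
proof occupies Sections 4 and 5.

\begin{lem} \label{main lemma}
There are absolute constants $A, \kappa > 0$ with the following
property. If $\sigma(C) \le \ell$ and $u = \ell - \max C$, then a
uniformly random binary word of length $\ell$ is $C$-closed with
probability at most $Ae^{-\kappa u}$.
\end{lem}

\noindent The exponent involves $\ell - \max C$, which may be much
larger than $\ell - \sigma(C)$. This is what allows us to sum over all
choices of $C$.

Throughout this section, $n$ is large and $\lambda = \log_2 n$. Extend
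$w$ infinitely far to the left by further independent fair bits, and
let $R_j$ be the length of the shortest suffix that contains $j$ zeros.
Then $R_j$ is a sum of $j$ independent geometric variables, each with
mean $2$ and variance $2$. We will show that $s_n$ usually lies between
$R_{j_-}$ and $R_{j_+}$, where
\[ j_- = \lfloor \lambda - 3\log_2\lambda \rfloor, \qquad
j_+ = \lceil \lambda + \log_2\lambda \rceil. \]

\subsection{Estimating the excess}

\begin{lem} \label{excess}
For $T, U \ge 1$, the probability that $w$ has a witness with length at
most $T$ and excess at least $U$ is $O(Te^{-\kappa U/2})$. The implied
constant is absolute.
\end{lem}
\begin{proof}
Fix the length $\ell \ge 1$ and the excess $u$. These determine $\max
C$, and the other elements of $C$ are distinct positive integers with
sum at most $u$. There are at most $\sqrt{2u}$ of them, so there are at
most $(u+1)^{\sqrt{2u}}$ choices for $C$. By Lemma \ref{main lemma},
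the probability in question is at most
\[ T\sum_{u \ge U} (u+1)^{\sqrt{2u}} Ae^{-\kappa u}
= O(Te^{-\kappa U/2}). \qedhere \]
\end{proof}

\begin{cor} \label{small excess}
There is an absolute constant $K$ such that, with probability $1 -
O(n^{-2})$, every witness for $w$ has excess less than $K\lambda$. In
particular, $\bb{P}(s_n \ge K\lambda) = O(n^{-2})$.
\end{cor}
\begin{proof}
Apply Lemma \ref{excess} with $T = n+1$ and $U = K\lambda$, where $K =
6/\kappa$. The second assertion then follows from Lemma \ref{witness}.
\end{proof}

\subsection{Estimating $s_n$ from above}

\begin{lem} \label{upper}
We have $\bb{P}(s_n \ge R_{j_+}) = O(1/\lambda)$.
\end{lem}
\begin{proof}
Consider the following three statements.
\begin{enumerate}
\item[(a)] Every witness has excess less than $K\lambda$.
\item[(b)] Every witness with excess at least $\lambda$ has length
greater than $\lambda^3$.
\item[(c)] The set $L \cap [0,n]$ contains no arithmetic progression
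with $\lceil 3\lambda \rceil$ distinct terms.
\end{enumerate}
Statement (a) fails with probability $O(n^{-2})$ by Corollary
\ref{small excess}. Statement (b) fails with probability
$O(\lambda^3e^{-\kappa\lambda/2})$ by Lemma \ref{excess}. Statement (c)
fails with probability at most $(n+1)^2 2^{-3\lambda}$. All three
bounds are $O(1/\lambda)$.

Suppose that (a), (b) and (c) hold and that $s_n \ge R_{j_+}$. By Lemma
\ref{witness}, there is a witness $(\ell,C)$ with excess $u \ge R_{j_+}
\ge \lambda$. By (a) and (b), we have $u < K\lambda$ and $\ell >
\lambda^3$. In particular, $C$ is non-empty, and its largest element $d
= \ell - u$ satisfies
\[ K\lambda < \lambda^3 - K\lambda < d \le n. \]
Every other element of $C$ is at most $\sigma(C) - d \le u$.

Put $p = n+1-\ell$, and let $t \in [p,p+u)$ satisfy $w_t = 1$. For some
$c \in C$, all terms of $t, t+c, t+2c, \ldots$ up to $n$ belong to $L$.
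Note that $n - t \ge d$. If $c \ne d$, then there are at least $d/u \ge
\lambda^2/K - 1$ such terms, which contradicts (c). Hence $c = d$, and
so $w_{t+d} = 1$.

As $t$ runs through $[p,p+u)$, the position $t+d$ runs through the last
$u$ positions of $w$. These include the last $j_+$ zeros. We conclude
that $R_{j_+} < K\lambda$, and that for some $d$ with $K\lambda < d \le
n$,
\begin{equation} \label{copy}
w_{y-d} = 0 \quad
\text{for each position $y$ of one of the last $j_+$ zeros of $w$}.
\end{equation}

To bound the probability of this conclusion, condition on the last
$\lfloor K\lambda \rfloor$ letters of $w$. They determine whether
$R_{j_+} < K\lambda$, and if so they determine the positions $y$. For a
fixed $d > K\lambda$, condition (\ref{copy}) prescribes $j_+$ letters
on which we have not conditioned, so it has probability $2^{-j_+}$.
Summing over $d$ gives at most $n2^{-j_+} \le 1/\lambda$.
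\end{proof}

\subsection{Estimating $s_n$ from below}

Let $M = \lceil 3\lambda \rceil$.

\begin{lem} \label{lower}
We have $\bb{P}\left(s_n < \min(R_{j_-}, M)\right) \le
Me^{-\lambda^2/8}$.
\end{lem}
\begin{proof}
Condition on the last $M$ letters of $w$. They determine $r =
\min(R_{j_-},M)$ and the suffix $z_0\cdots z_{r-1}$ of length $r$,
which contains at most $j_-$ zeros.

Let $B$ be the set of non-negative multiples $a$ of $M$ with $a + M \le
n+1-M$, so that $|B| \ge n/(4\lambda)$. The factors $w_a\cdots
w_{a+r-1}$ with $a \in B$ do not overlap each other or the last $M$
letters. They are therefore independent and uniformly distributed.
Define
\[ S = \{ a \in B \mid w_{a+i} \le z_i \text{ for all } 0 \le i < r \}. \]

If $z_i = 0$, then $w_{a+i} = 0$ for every $a \in S$. If $z_i = 1$,
then each $a \in B$ satisfies both $a \in S$ and $w_{a+i} = 1$ with
probability at least $2^{-j_- - 1} \ge \lambda^3/(2n)$. The probability
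that no $a \in B$ does so is at most
\[ \exp\left( -\frac{n}{4\lambda} \cdot \frac{\lambda^3}{2n} \right)
= e^{-\lambda^2/8}. \]
There are at most $M$ values of $i$. Thus, with probability at least $1
- Me^{-\lambda^2/8}$, the set $S$ satisfies the hypothesis of Lemma
\ref{construction}, and then $s_n \ge r$.
\end{proof}

\subsection{Estimating $N_L(n)$}

\begin{proof}[Proof of Theorem \ref{main result}]
The failure probabilities in Corollary \ref{small excess} and Lemma
\ref{lower} are summable over $n$, and $\min(R_{j_-},M) \ge j_-$. By
the Borel--Cantelli lemma, almost surely $j_- \le s_n < K\lambda$ for
all large $n$. This gives the first statement.

By Chebyshev's inequality, $\bb{P}(R_{j_-} > M) = O(1/\lambda)$. Lemmas
\ref{upper} and \ref{lower} therefore show that
\[ R_{j_-} \le s_n < R_{j_+} \]
with probability $1 - O(1/\lambda)$. Since $j_\pm = \lambda +
o(\sqrt{\lambda})$, the central limit theorem implies that both of the
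variables $(R_{j_\pm} - 2\lambda)/\sqrt{2\lambda}$ converge in
distribution to a standard normal variable. The second statement
follows.

For the third statement, Lemma \ref{upper} and Corollary \ref{small
excess} give
\[ \bb{E}s_n \le \bb{E}R_{j_+} + K\lambda \cdot O(1/\lambda) + n \cdot
O(n^{-2}) = 2j_+ + O(1). \]
On the other hand, since $M - 2j_- \ge \lambda$, we have
\[ \bb{E}\max(R_{j_-} - M, 0) \le
\frac{\bb{E}(R_{j_-} - 2j_-)^2}{M - 2j_-} \le 2. \]
Using Lemma \ref{lower} and $s_n \ge 0$, we obtain $\bb{E}s_n \ge 2j_-
- 2 - M^2e^{-\lambda^2/8}$. Hence $\bb{E}s_n = 2\lambda +
O(\log\lambda)$.
\end{proof}

\section{Some technical preliminaries}

We will use two standard facts about independent fair bits. Call an
event \emph{decreasing} if it is preserved when ones are changed to
zeros. Harris' inequality \cite{Harris} states that the probability of
an intersection of decreasing events is at least the product of their
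probabilities. The bounded differences inequality \cite{McDiarmid}
states that if $X$ is a function of at most $m$ bits, and changing one
bit changes $X$ by at most $b$, then
\[ \bb{P}(X \le \bb{E}X - h) \le \exp\left( -\frac{2h^2}{mb^2} \right)
\quad \text{for all $h > 0$}. \]

For the rest of this section, fix $\ell$ and $C$ with $\sigma(C) \le
\ell$, and assume that $u = \ell - \max C$ is at least $2$. Let $x$ be
a uniformly random word of length $\ell$. We will look for a violation
of $C$-closedness among the first $v = \lfloor u/2 \rfloor$ positions.
Note that
\begin{equation} \label{v bounds}
v \ge \frac{u}{3}, \qquad \ell - v \ge \frac{\ell}{2}, \qquad
\ell - v \ge \max C.
\end{equation}

Let $D = 2^{14}$. Call $c \in C$ \emph{long} if $c > \ell/D$, and
\emph{short} otherwise. Let $X$ be the number of positions $t \in
[0,v)$ such that $x_t = 1$ and $t$ is not $c$-open for any long $c$.
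Let $Y$ be the number of positions $t \in [0,v)$ that are $c$-open for
some short $c$. We show that $X$ is usually large and that $Y$ is
usually small.

\subsection{A lower bound on $X$}

\begin{lem} \label{long}
We have $\displaystyle \bb{P}\left(X \le \frac{v}{64}\right) \le
\exp\left(-\frac{v}{2^{11}D^6}\right)$.
\end{lem}
\begin{proof}
Fix $t \in [0,v)$. For $c \in C$, the position $t$ is $c$-open with
probability $2^{-k_c}$, where $k_c = \lfloor (\ell-1-t)/c \rfloor$.
Since $\ell - 1 - t \ge \ell - v$, the inequalities (\ref{v bounds})
give $k_c \ge 1$ and $k_c + 1 > \ell/(2c)$. It follows that
\[ \sum_{c \in C} 2^{-k_c} \le \sum_{c \in C} \frac{1}{k_c+1} \le
\frac{2\sigma(C)}{\ell} \le 2. \]
The event that $t$ is not $c$-open is decreasing and does not involve
$x_t$. By Harris' inequality and the bound $1 - y \ge 4^{-y}$ for $0
\le y \le \frac12$, the position $t$ is counted by $X$ with probability
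at least
\[ \frac12 \prod_{c \text{ long}} (1 - 2^{-k_c}) \ge \frac12 \cdot
4^{-2} = \frac{1}{32}. \]
Thus $\bb{E}X \ge v/32$.

There are fewer than $D$ long elements, and $k_c < D$ for each of them.
Whether $t$ is counted by $X$ therefore depends only on the letters
with positions in $t + J$, where
\[ J = \{0\} \cup \{ jc \mid c \text{ is long and } 1 \le j < D \}. \]
The set $J$ does not depend on $t$, and $|J| \le D^2$. Consequently,
$X$ is a function of at most $D^2v$ letters, and changing one letter
changes $X$ by at most $D^2$. The lemma follows from the bounded
differences inequality with $h = v/64$.
\end{proof}

\subsection{An upper bound on $Y$}

The same method does not apply to $Y$, because one letter can affect
many positions. Instead, we show that few residue classes can contain
an open position, and that each zero at an open position uses up one of
them.

A \emph{class} is a pair $(c,a)$, where $c$ is short and $a$ is a
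residue modulo $c$. We say that $(c,a)$ \emph{survives} if $x_t = 1$
for every $t \in [v,\ell)$ with $t \equiv a \pmod c$.

\begin{lem} \label{survivors}
With probability at least $1 - \ell\, 2^{-\ell/D}$, at most $v/256$
classes survive.
\end{lem}
\begin{proof}
Fix a short $c$. By (\ref{v bounds}), each residue modulo $c$ occurs at
least $\lfloor \ell/(2c) \rfloor \ge \ell/(4c)$ times in $[v,\ell)$.
For a given set of more than $2^{-11}c$ residues, the corresponding
classes all survive only if at least $2^{-13}\ell = 2\ell/D$ specified
letters are ones. There are at most $2^c \le 2^{\ell/D}$ such sets.
Hence the probability that more than $2^{-11}c$ classes with modulus
$c$ survive is at most $2^{-\ell/D}$.

Let $\sigma'$ be the sum of the short elements of $C$. Summing over the
at most $\ell$ values of $c$, we find that with probability at least $1
- \ell\, 2^{-\ell/D}$, at most $2^{-11}\sigma'$ classes survive.

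If $C$ has a long element, then $\sigma' \le \sigma(C) - \max C \le u$.
Otherwise $u \ge \ell - \ell/D \ge \ell/2$, and so $\sigma' \le \ell
\le 2u$. In both cases $\sigma' \le 6v$, which gives $2^{-11}\sigma'
\le v/256$.
\end{proof}

\begin{lem} \label{short}
We have $\displaystyle \bb{P}\left(Y > \frac{v}{64}\right) \le \ell\,
2^{-\ell/D} + e^{-v/512}$.
\end{lem}
\begin{proof}
Condition on $x_v, \ldots, x_{\ell-1}$. By Lemma \ref{survivors}, it
suffices to bound the conditional probability by $e^{-v/512}$ when at
most $v/256$ classes survive. Call a position \emph{active} if it is
counted by $Y$.

We claim that at most $v/256$ active positions carry the letter $0$. To
each such position $t$, assign a class $(c, t \bmod c)$ for which $t$
is $c$-open. This class survives, since all of its positions in
$[v,\ell)$ lie to the right of $t$. Two such positions $t' < t$ cannot
be assigned the same class, since the $c$-openness of $t'$ would force
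$x_t = 1$. This proves the claim.

Now reveal $x_{v-1}, x_{v-2}, \ldots, x_0$ in that order. Whether $t$
is active is known before $x_t$ is revealed. Hence the letters at the
successive active positions, followed by fresh fair bits once these
positions run out, form a sequence of independent fair bits. Let $m =
\lceil v/64 \rceil$. If $Y > v/64$, then the first $m$ terms of this
sequence all come from active positions, so by the claim at most $m/4$
of them are zeros. By the bounded differences inequality, this has
probability at most $e^{-m/8} \le e^{-v/512}$.
\end{proof}

\section{Proof of Lemma \ref{main lemma}}

\begin{proof}[Proof of Lemma \ref{main lemma}]
By taking $A$ large enough, we may assume that $u \ge 2$, and we use
the notation of Section 4. Suppose that $x$ is $C$-closed. A position
counted by $X$ carries the letter $1$, so it is $c$-open for some $c
\in C$, and this $c$ must be short. Hence $X \le Y$, which forces
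either $X \le v/64$ or $Y > v/64$. By Lemmas \ref{long} and
\ref{short},
\[ \bb{P}(\text{$x$ is $C$-closed}) \le
\exp\left(-\frac{v}{2^{11}D^6}\right) + \ell\, 2^{-\ell/D} +
e^{-v/512}. \]
We have $v \ge u/3$, and since $\ell \ge u$, we also have $\ell\,
2^{-\ell/D} = O(2^{-u/(2D)})$. Each of the three terms is therefore
$O(e^{-\kappa u})$ for an absolute constant $\kappa > 0$.
\end{proof}

\noindent This completes the proof of Theorem \ref{main result}.

\section{The number of languages}

Theorem \ref{main result} might suggest that each state carries at most
one bit of information, so that $G(q) = 2^{q+o(q)}$. This is false.

\begin{thm} \label{count}
For $q \ge 7$, we have $G(q) \ge 49^{\lfloor (q-2)/5 \rfloor - 1}$. In
particular, $G(q) > 2.17^q$ for all large $q$.
\end{thm}
\begin{proof}
Let $\Sigma = \{0,2,3,4,\ldots\}$ be the numerical semigroup generated
by $2$ and $3$. Let $\mathcal{U}$ be the family of all unions, possibly
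empty, of sets from the list
\[ i + 2\bb{N} \quad (0 \le i < 2), \qquad
j + 3\bb{N} \quad (0 \le j < 3), \qquad
k + \Sigma \quad (0 \le k < 5). \]
We check in the Appendix that $|\mathcal{U}| \ge 49$.

Put $m = \lfloor (q-2)/5 \rfloor$. Take an initial state $o$, a single
final state $f$, states $a_i$ for $0 \le i < 2m$, and states $b_j$ for
$0 \le j < 3m$. This makes $5m+2 \le q$ states. Always include the
edges
\[ o \to a_0, \qquad a_i \to a_{i+1}, \qquad b_j \to b_{j-1}, \qquad
b_0 \to f, \]
where the indices of $a$ and $b$ are read modulo $2m$ and $3m$,
respectively. The edges $a_i \to f$, $o \to b_j$ and $a_i \to b_j$ are
optional.

Every walk from $o$ to $f$ uses exactly one optional edge. For the
three kinds of optional edge, the lengths of these walks form the sets
\[ 2 + i + 2m\bb{N}, \qquad 2 + j + 3m\bb{N}, \qquad
2 + (i+j+1) + m\Sigma, \]
and $i+j+1$ can be any integer in $[1,5m-1]$. Each of these sets lies
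in a single residue class modulo $m$. So if $L$ is the accepted
language, then for each $\rho \in [1,m-1]$ we can make
\[ \{ t \in \bb{N} \mid 2 + \rho + mt \in L \} \]
equal to any member of $\mathcal{U}$, and the choices for different
$\rho$ do not affect one another. This gives at least $49^{m-1}$
languages. Finally, $49^{1/5} > 2.17$.
\end{proof}

\section{Conclusions}

For a typical unary language, nondeterminism affects only the second
term of the automaticity. A deterministic automaton with $n+1-r$ states
can agree with $L$ on $[0,n]$ only if the suffix of $w$ of length $r$
also occurs earlier in $w$, and this has probability at most $n2^{-r}$.
Its saving is therefore usually at most $(1+o(1))\log_2 n$. A
nondeterministic automaton saves twice as many states, because an
earlier factor is useful as soon as it matches the zeros of the suffix.

We have not determined the best constant $K$ in Theorem \ref{main
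result}. It is governed by rare values of $n$, and the value of
$\kappa$ obtained in Section 5 is much too small to identify it. It
would be interesting to know whether the probability in Lemma \ref{main
lemma} is always at most $(3/4)^{\ell - \sigma(C)}$. Equality holds
when $C = \{c\}$ and $\ell/2 \le c \le \ell$.

We have also not determined the growth rate of $G(q)$. The construction
of Section 6 can be carried out with cycle lengths in other ratios or
with more cycles, and we do not expect the constant $49^{1/5}$ to be
optimal.

\section{Appendix}

We verify the bound $|\mathcal{U}| \ge 49$ used in the proof of Theorem
\ref{count} by exhibiting $49$ distinct complements in $\bb{N}$ of
members of $\mathcal{U}$.

For non-empty sets $E \subseteq \{0,1\}$ and $F \subseteq \{0,1,2\}$,
let
\[ P(E,F) = \{ t \in \bb{N} \mid t \bmod 2 \in E \text{ and }
t \bmod 3 \in F \}. \]
This is the complement of a union of sets $i + 2\bb{N}$ and $j +
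3\bb{N}$. By the Chinese remainder theorem, we obtain $3 \cdot 7 = 21$
distinct sets, all of them infinite.

Adding $3 + \Sigma$ to the union intersects the complement with
$\{0,1,2,4\}$. Suppose that $0 \in E$ and $1 \in F$. Then $P(E,F)$
contains $4$, and it contains $0$, $1$ and $2$ exactly when $0 \in F$,
$1 \in E$ and $2 \in F$, respectively. This yields the $8$ subsets of
$\{0,1,2,4\}$ that contain $4$. Adding $4 + \Sigma$ as well removes the
element $4$ and yields the other $8$ subsets.

Finally, suppose that $1 \in E$ and $F \ne \{1\}$, which leaves $2
\cdot 6 = 12$ choices. Adding only $4 + \Sigma$ gives the complement
$P(E,F) \cap \{0,1,2,3,5\}$. Its odd elements determine $F$, and it has
an even element exactly when $0 \in E$, so these $12$ sets are
distinct. Each is finite and contains $3$ or $5$, so none has been
counted before. The total is $21 + 16 + 12 = 49$.

\end{document}
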